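# Triangular order and a first-order structural transition of a Bose–Einstein condensate in a rotating anisotropic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground state of a rapidly rotating condensate in an anisotropic harmonic trap. The Gross–Pitaevskii energy is minimized over the whole lowest Landau level, with no ansatz for the vortex positions. When the minor axis of the cloud is long compared with the vortex spacing, we prove that the vortex array is locally triangular, uniformly in the aspect ratio. This part uses the recent sharp Fourier bound for the triangular lattice. We then treat the previously open regime of a very long cloud of finite width. There we prove that a structural transition occurs and that it is of first order. It precedes the roton instability, which had been identified as a continuous onset of vortex order. In the trap, a core containing vortices is separated from vortex-free wings by a jump in the line density.

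## I. INTRODUCTION

Rotating Bose–Einstein condensates form large triangular vortex lattices [1], which persist when the gas enters the lowest Landau level (LLL) [2]. Rotating anisotropic traps can now squeeze a condensate into a strip one magnetic length wide [3], and such strips have been seen to crystallize [4]. It is therefore useful to know the equilibrium structure for every shape of the cloud.

Oktel [5] addressed this question with a theta-function trial state under a Gaussian envelope. He concluded that the lattice remains triangular, with no structural transition, unless the cloud is extremely stretched. Fetter [6] replaced the Gaussian by an inverted parabola. Aftalion, Blanc and Lerner [7] obtained a triangular upper bound on the energy of wide clouds and a vortex-free profile in the limit of very narrow ones. They left the intermediate regime open.

For an infinite channel, periodic states with rows of vortices were computed in Refs. [8–10]. According to Sinha and Shlyapnikov [8], the vortex-free state gives way through a second-order transition when its roton gap closes.

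Wide clouds became accessible to proof with the construction of a sharp Fourier bound for the triangular lattice [11]. Di Fratta and Slastikov [12] and Cheng [13] used it to show that this lattice minimizes the interaction energy of the homogeneous LLL. This fixed the constant in the Thomas–Fermi limit of Ref. [14]. For an axisymmetric trap, the ground state is now known to be a single, slightly deformed crystal [15].

In this paper we obtain three results for anisotropic traps. They are stated in terms of a reduced chemical potential $\mu$, for which a wide cloud has half-width $\sqrt\mu$.

1. As $\mu\to\infty$, the exact ground state is locally triangular in all but a vanishing fraction of the cloud, **uniformly in the aspect ratio**. This removes the ansatz from the main conclusion of Ref. [5].
2. In the channel, the vortex-free phase ends in a **first-order transition** at a point $\mu_c$ with $2\le\mu_c\le4.882\ldots$. The roton gap closes only at $\mu_r>4.9$, so the continuous transition of Ref. [8] is pre-empted.
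3. In the intermediate regime of Ref. [7], the energy and density profile are given by the equation of state of the channel. Vortices occupy the region where the local chemical potential exceeds $\mu_c$, and the line density jumps at its ends.

Only the first result depends on Ref. [11].

Section II sets up the energy functional, and Section III treats wide clouds. Section IV introduces the channel. Section V shows that an isolated defect costs a finite energy at the transition, and Section VI deduces the order of the transition. Section VII returns to the trap, and Section VIII concludes.

## II. ENERGY FUNCTIONAL IN THE LOWEST LANDAU LEVEL

For small anisotropy $\eta$ and small detuning $\delta=1-\Omega$, the energy of an LLL wavefunction is [5]

$$E=\int\Big\{\big[(\delta-\tfrac\eta2)x^2+(\delta+\tfrac\eta2)y^2\big]|\Psi|^2+\frac g2|\Psi|^4\Big\}d^2r,$$

where we have taken $x$ as the weak axis. This functional is our model. We fix the chemical potential, so each minimizer is a ground state for its own particle number. Rescaling length, energy and amplitude gives

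$$\mathcal F=\int\Big[(V-\mu')|\psi|^2+\frac\gamma2|\psi|^4\Big]d^2r,\qquad V=\varepsilon^2x^2+y^2,\qquad \varepsilon^2=\frac{2\delta-\eta}{2\delta+\eta}.\tag{1}$$

Here $\gamma=\sqrt{2\pi}$ and $\mu'=\mu+(1+\varepsilon^2)/2$. The area per flux quantum is $2\pi$. The LLL projector $\Pi$ has a kernel of modulus $(2\pi)^{-1}e^{-|\mathbf r-\mathbf r'|^2/4}$. The letters $c,C$ denote positive constants that may change from line to line.

In the Landau gauge, with $z=x+iy$, LLL states correspond unitarily to functions $\phi$ of one variable:

$$\psi=\pi^{-1/4}e^{-y^2/2}h(z),\qquad h(z)=\frac1{\sqrt{2\pi}}\int e^{-(z-x')^2/2}\phi(x')\,dx'.\tag{2}$$

The vortices are the zeros of $h$. Plancherel's theorem gives, for $m=0,1$,

$$\int y^{2m}|\psi|^2dy=\pi^{-1/2}\int\big|\partial_{x'}^m\big(e^{-(x-x')^2/2}\phi(x')\big)\big|^2dx'.\tag{3}$$

A plane wave $\phi=e^{ikx}$ gives $\psi=\pi^{-1/4}e^{ikx-(y+k)^2/2}$. Four such modes with $k_1+k_2=k_3+k_4$ have interaction matrix element $\gamma^{-1}e^{-[(k_1-k_3)^2+(k_1-k_4)^2]/2}$. Hence

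$$\mathcal F=\int\Big[|\phi'|^2+(\varepsilon^2x^2-\mu)|\phi|^2+\tfrac12\operatorname{Re}\bar\phi N[\phi]\Big]dx,\tag{4}$$

$$N[\phi](x)=\big\langle\phi(x+a)\,\phi(x+b)\,\bar\phi(x+a+b)\big\rangle .$$

The brackets average over independent standard Gaussian variables $a,b$.

For $\varepsilon=0$ we take $\phi$ periodic, with any period $\ell$, integrate over one period, and speak of a *ring*. Minimizers exist in the trap and on every ring by the direct method. They satisfy

$$-\phi''+(\varepsilon^2x^2-\mu)\phi+N[\phi]=0.\tag{5}$$

**Lemma 1.** *For $\mu$ in a bounded range, minimizers are bounded uniformly in $\varepsilon$ and $\ell$. By (5), they are also bounded in $C^2$ on rings, and in the trap wherever $\varepsilon x$ is bounded.*

*Proof.* Let $w=1/\cosh\alpha(x-x_0)$ with $\alpha$ small. By (3), $\Pi w\Pi$ multiplies $\phi$ by $\tilde w=\pi^{-1/2}e^{-x^2}*w$. This weight is comparable to $w$ and obeys $|\tilde w''|\le\tilde w$. Multiplying (5) by $\tilde w\bar\phi$ and integrating over the line gives

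$$\int\tilde w|\phi'|^2+\gamma\operatorname{Re}\int\overline{\Pi(w\psi)}\,|\psi|^2\psi\le C\int w|\psi|^2 .$$

The kernel of $\Pi$ gives $|\Pi(w\psi)-w\psi|\le C\alpha w\,(e^{-r^2/8}*|\psi|)$. By Hölder's inequality, the second term is therefore at least $\frac\gamma2\int w|\psi|^4$ for a fixed small $\alpha$.

Equation (3) also gives $\int wy^2|\psi|^2\le2\int\tilde w|\phi'|^2+C\int w|\psi|^2$. Therefore

$$\int\tilde w\big(\tfrac12|\phi'|^2+|\phi|^2\big)\le\int w\Big[\big(C-\tfrac14y^2\big)|\psi|^2-\frac\gamma2|\psi|^4\Big]d^2r\le C',$$

where the last step maximizes the integrand pointwise. The Sobolev inequality now bounds $\phi(x_0)$. ∎

## III. STRUCTURE OF THE VORTEX LATTICE AT ARBITRARY ANISOTROPY

Let $\Lambda$ be the triangular lattice of cell area $2\pi$. Its reciprocal lattice is a rotated copy of itself. With $\sigma$ its Weierstrass function, the triangular state has the periodic density $\rho_\triangle\propto|\sigma(z)|^2e^{-|z|^2/2}$, which we normalize to mean one. Its Fourier coefficients have modulus $e^{-q^2/4}$, so its mean square is $\beta=\sum_\Lambda e^{-q^2/2}\approx1.1596$.

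Write $\tilde f(\mathbf q)=(2\pi)^{-1}\int e^{-i\mathbf q\cdot\mathbf q'}f(\mathbf q')d^2q'$. We use the following result of the preprint [11], in the form derived from its estimates in Ref. [13], Proposition 4.3.

> **Fourier bound.** There is a real radial Schwartz function $f_0$ with $f_0\le e^{-q^2/2}$ and $\tilde f_0\ge0$. Both inequalities are equalities on $\Lambda\setminus\{0\}$. Both are strict unless $\sqrt3\,q^2/4\pi$ is a positive integer.

Put $\rho_\mu=(\mu-V)_+/\gamma\beta$. Fix a radius $R$ and a tolerance $0<\theta<1$. We call a point $\mathbf r_0$ of the ellipse $V<\mu$ *triangular* if some rotated and translated copy of the triangular state has these two properties on the disc $|\mathbf r-\mathbf r_0|\le R$:

- Its density differs from $|\psi|^2/\rho_\mu(\mathbf r_0)$ by at most $\theta$.
- Each vortex of $\psi$ lies within $\theta$ of a lattice site, and each site has exactly one vortex within $\theta$.

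**Theorem 1.** *Uniformly in $0<\varepsilon\le1$, as $\mu\to\infty$,*

$$\min\mathcal F=-\frac{\pi\mu^3}{6\gamma\beta\varepsilon}\big[1+O(\mu^{-1})\big].\tag{6}$$

*For every $R$ and $\theta$, the area fraction of triangular points of any minimizer tends to one, also uniformly in $\varepsilon$.*

*Lower bound.* This step adapts the idea of Refs. [12,13] to a finite cloud. Let $\hat\rho(\mathbf q)=\int e^{-i\mathbf q\cdot\mathbf r}|\psi|^2d^2r$ and $S=e^{q^2/2}|\hat\rho|^2$. Equation (2) gives

$$S(k,a)=\int T(a,b)e^{-ikb}db,\qquad T(a,b)=\int\phi(x)\bar\phi(x+a)\bar\phi(x+b)\phi(x+a+b)\,dx .$$

The symmetry $T(a,b)=T(b,a)$ yields the known self-duality (compare Ref. [16])

$$S(\mathbf q)=\frac1{2\pi}\int e^{i\mathbf q\wedge\mathbf q'}S(\mathbf q')\,d^2q'.\tag{7}$$

In particular $\int fS=\int\tilde fS$ for radial $f$. The function $F=e^{-q^2/2}-f_0+\tilde f_0$ is nonnegative, and Poisson summation gives $F(0)=\beta$. By (7), $\int|\psi|^4=(2\pi)^{-2}\int FS$.

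Choose a radial Schwartz probability density $\kappa$ whose transform $\hat\kappa$ has compact support. After a sufficiently large fixed dilation of $\kappa$, the function $F_1=F-\beta\hat\kappa^2e^{-q^2/2}$ is nonnegative and vanishes only where $\sqrt3q^2/4\pi$ is an integer.

Let $\bar\rho=\kappa*|\psi|^2$. Since $\kappa*V-V$ is a constant of order one, completing the square gives

$$\mathcal F=-\frac{\pi\nu^3}{6\gamma\beta\varepsilon}+\frac{\gamma\beta}2\int(\bar\rho-\rho_\nu)^2+\int(V-\nu)_+\bar\rho+\frac\gamma{8\pi^2}\int F_1S,\tag{8}$$

with $\nu=\mu+O(1)$. The last three terms are nonnegative.

*Upper bound.* As in Refs. [7,17], take $\psi=\Pi(\Phi u)$, where $u$ is the triangular state and $\Phi^2=\rho=\rho_{\mu'}$. Averaged over magnetic translations of $u$, the quantity $|\psi(\mathbf r)|^{2m}$ becomes

$$\int w_m(\mathbf d_1,\dots,\mathbf d_{2m})\prod_i\Phi_i\,d^2d_i,\qquad\Phi_i=\Phi(\mathbf r+\mathbf d_i).$$

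The kernels do not depend on $\mathbf r$ and have Gaussian decay. Setting $\Phi=1$ shows that $\int w_1=1$ and $\int w_2=\beta$. With $\rho_i=\Phi_i^2$, we have

$$0\le\tfrac14\sum_{i=1}^4\rho_i^2-\prod_{i=1}^4\Phi_i\le\max_{i,j}(\rho_i-\rho_j)^2,\qquad\Phi_1\Phi_2=\tfrac12(\rho_1+\rho_2)-\tfrac12(\Phi_1-\Phi_2)^2,$$

$$|V-\mu'|(\Phi_1-\Phi_2)^2\le C(\rho_1-\rho_2)^2+C(\sqrt\mu\,d+d^2)|\rho_1-\rho_2|,$$

where $d=\max|\mathbf d_i|$. Moreover $\int V\rho_i=\int V\rho+V(\mathbf d_i)\int\rho$.

The function $\rho$ is supported on an area $O(\mu/\varepsilon)$ and satisfies $|\nabla\rho|\le C\sqrt\mu$. Replacing every $\Phi_i$ by $\Phi$ therefore changes the averaged energy by $O(\mu^2/\varepsilon)$. This proves (6). By (8), minimizers satisfy

$$\int(\bar\rho-\rho_\mu)^2+\int F_1S\le\frac{C\mu^2}\varepsilon,\qquad\int|\psi|^4\le\frac{C\mu^3}\varepsilon.\tag{9}$$

*Weights of the Bragg rings.* Take any sequence of minimizers with $\mu\to\infty$. By (7), $\int e^{-|\mathbf q-\mathbf q_0|^2/2}S\le\int e^{-q^2/2}S$ for all $\mathbf q_0$. The measures $\varepsilon\mu^{-3}S\,d^2q$ thus have uniformly bounded mass on unit discs. A subsequence converges on Schwartz functions to a measure $S_\infty$, and (9) gives $\int F_1dS_\infty=0$. Hence, for $\operatorname{Im}\tau>0$,

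$$\Theta(\tau)=\int e^{i\tau q^2/2}dS_\infty=\sum_{n\ge0}c_ne^{2\pi in\tau/\sqrt3},\qquad\Theta(-1/\tau)=-i\tau\,\Theta(\tau).$$

Such a series is a multiple of the theta series of $\Lambda$. This is a case of Hecke's theorem [18], and we recall a short proof. Subtract $c_0$ times that series and call the difference $\Delta$. Then $\sqrt{\operatorname{Im}\tau}\,|\Delta|$ is invariant under $\tau\to\tau+\sqrt3$ and $\tau\to-1/\tau$.

If $\operatorname{Im}\tau<1/4$, a translation followed by inversion increases $\operatorname{Im}\tau$ by a factor of at least $16/13$. All values of the invariant are therefore taken in $\operatorname{Im}\tau\ge1/4$. If $\Delta\ne0$, however, the maximum principle for $e^{-2\pi i\tau/\sqrt3}\Delta$ shows that the maximum of the invariant at height $v$ strictly decreases for $v>\sqrt3/4\pi$. Its maximum at height $1/5$ would then exceed all those values. So $\Delta=0$, and the rings of $S_\infty$ have the relative weights of the triangular lattice.

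*A local equation.* Write $|\psi|=|f(z)|e^{-|z|^2/4}$ with $f$ entire, and set

$$\mathcal Hf=ff''''-4f'f'''+3f''^2 .$$

This is proportional to the coefficient of $w^4$ in $f(z+w/2)f(z-w/2)$. Let $L_4$ be the Laguerre polynomial. By Laguerre orthogonality, $L_4(-\nabla_w^2)\,w^j\bar w^ke^{-|w|^2/4}$ vanishes at $w=0$ unless $j=k=4$. Apply this operator to the product of the densities at $z\pm w/2$ and integrate over $z$. The result is Haldane's pseudopotential identity [16],

$$\int|\mathcal Hf|^2e^{-|z|^2}d^2r=c\int L_4(q^2)e^{-q^2/2}S\,d^2q .\tag{10}$$

The same identity holds per cell for a periodic density.

The equation $\mathcal Hf=0$ says that $\wp=-(\ln f)''$ obeys $\wp''=6\wp^2$. This is the Weierstrass equation with $g_2=0$. Up to a translation and a factor $e^{\alpha z+\alpha'}$, its nonzero entire solutions $f$ are $1$, $z$, and the $\sigma$ functions of triangular lattices.

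In particular the triangular state solves it, so $\sum_\Lambda L_4(q^2)e^{-q^2/2}=0$. By the preceding step, (10) is $o(\mu^3/\varepsilon)$ along our sequence.

*Local limits.* Suppose that a fixed positive fraction of points is not triangular. Consider

$$\mu^{-2}\int(1+|\mathbf r-\mathbf r_0|)^{-3}g(\mathbf r)\,d^2r .$$

Its average over $\mathbf r_0$ in the ellipse is $O(1)$ for $g=|\psi|^4$, and $o(1)$ for $g=(\bar\rho-\rho_\mu)^2+|\mathcal Hf|^2e^{-|z|^2}$. By Chebyshev's inequality, we can choose non-triangular points $\mathbf r_0$ at which both estimates hold and $\rho_\mu(\mathbf r_0)\ge c\mu$.

Move $\mathbf r_0$ to the origin by a magnetic translation and divide $\psi$ by $\sqrt{\rho_\mu(\mathbf r_0)}$. Montel's theorem gives a locally uniform limit $\psi_*$ with $\mathcal Hf_*=0$ and $\kappa*|\psi_*|^2\equiv1$. The weighted $L^4$ bound justifies passing to the limit in the convolution.

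The solutions $1$ and $z$ give decaying densities and are excluded. For the others, $|\psi_*|^2$ is a periodic function times $e^{\alpha r^2+\mathbf k\cdot\mathbf r}$. The condition $\kappa*|\psi_*|^2\equiv1$ forces $\alpha=0$ and $\mathbf k=0$. The cell area is then $2\pi$, and $|\psi_*|^2$ is a copy of $\rho_\triangle$. By Hurwitz's theorem the chosen points are eventually triangular, a contradiction. ∎

## IV. CONDENSATE IN A CHANNEL

We now set $\varepsilon=0$ and define the pressure

$$p(\mu)=\sup_{\text{rings}}(-\mathcal F/\ell).$$

It is finite by (1), convex, and zero for $\mu\le0$. Its derivative is the line density. The vortex-free state $\phi=\sqrt\mu$ gives $p\ge\mu^2/2$.

**Theorem 2.** *There is a number $\mu_c$ with*

$$2\le\mu_c\le\tfrac12(3+\sqrt6)\ln6=4.882\ldots\tag{11}$$

*such that $p=\mu^2/2$ for $0\le\mu\le\mu_c$ and $p>\mu^2/2$ for $\mu>\mu_c$. The line density is discontinuous there:*

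$$\Delta n=p'(\mu_c+)-\mu_c>0 .$$

The proof occupies this section and the next two.

Put $\phi=\sqrt\mu\,\chi$ and $\lambda=1/\mu$. On a ring, $\mathcal F+\mu^2\ell/2=\mu^2J_\lambda$, where $J_\lambda=\int e\,dx$ and

$$e=\lambda|\chi'|^2+\tfrac12\big\langle W\big(\chi(x),\chi(x+a),\chi(x+b),\chi(x+a+b)\big)\big\rangle,$$

$$W(z_1,\dots,z_4)=\operatorname{Re}z_1\bar z_2\bar z_3z_4-\tfrac12\sum|z_i|^2+1 .$$

We write $K=\int|\chi'|^2$, and $J_\lambda(I)$, $K(I)$ for the integrals over an interval $I$.

The function $j(\lambda)=\inf J_\lambda/\ell$ is nonpositive, concave and nondecreasing, and $p=\mu^2[\frac12-j(1/\mu)]$. Let $\lambda_c=1/\mu_c$ be the smallest $\lambda$ with $j=0$. Then $\Delta n=j'(\lambda_c-)$.

Any bounded $\chi$ on $I$ can be closed into a ring by linear interpolation over a unit length, at bounded cost. Thus

$$J_\lambda(I)\ge j(\lambda)|I|-C.\tag{12}$$

### Location of the transition

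On a ring let $X_a(x)=\chi(x)\bar\chi(x+a)$. Keeping only its zeroth Fourier component gives

$$\Big\langle\int X_a(x)\bar X_a(x+b)\,dx\Big\rangle_b\ge\frac1\ell\Big|\int X_a\Big|^2\ge2\operatorname{Re}\int X_a-\ell\ge2\int|\chi|^2-a^2K-\ell .$$

Averaging over $a$ yields $J_\lambda\ge(\lambda-\frac12)K$, so $\mu_c\ge2$.

The state $\phi=\sqrt{2n}\cos(kx/2)$ has one row of vortices, and

$$\mathcal F/\ell=n\big(\tfrac14k^2-\mu\big)+\tfrac12n^2\big(\tfrac12+e^{-k^2/2}\big).$$

Take $k^2=2\ln6$ and optimize $n$. This gives $p\ge\frac34(\mu-\frac12\ln6)_+^2$, which exceeds $\mu^2/2$ for $\mu>\frac12(3+\sqrt6)\ln6$. This proves (11).

As shown below, small amplitude and phase modulations of $\chi=1$ have stiffnesses

$$P_\pm=\lambda k^2-1+2e^{-k^2/2}\pm e^{-k^2}.\tag{13}$$

The roton gap closes when $P_-$ first vanishes at nonzero $k$, that is, at

$$\mu_r=\min_{t>0}\frac{2t}{(1-e^{-t})^2}.$$

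The minimum lies at $e^t=1+2t$ and equals $2t+2+1/(2t)$. Since $e^{5/4}<7/2$, we have $t>5/4$. Hence $\mu_r>4.9>\mu_c$. At $\lambda=\lambda_c$ it follows that

$$P_-\ge ck^2,\qquad P_+=P_-+2e^{-k^2}\ge c(1+k^2).\tag{14}$$

This does not yet give a first-order transition. Vortices could still enter as a dilute gas whose density grows continuously from zero, as they do at the lower critical field of a superconductor. To exclude this we need local estimates.

### Local estimates

From here on $J=J_{\lambda_c}$. A *defect* is a function on the line that equals a constant of modulus one near $-\infty$, and possibly another such constant near $+\infty$. Define

$$D=|\chi'|^2+(|\chi|^2-1)^2,\qquad A(x)=\int e^{-|x-x'|}D(x')\,dx' .$$

Then $|A'|\le A$ and $(|\chi|-1)^2\le CA$. For $I=[x_1,x_2]$ put $A(\partial I)=A(x_1)+A(x_2)$.

When all four arguments equal $z$, we have $W=(|z|^2-1)^2$ and $\nabla W=O(|z|^2-1)$. For bounded arguments, Taylor's formula therefore gives

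$$\big|W-(|z_1|^2-1)^2\big|\le\tfrac12(|z_1|^2-1)^2+C\sum|z_i-z_1|^2 .\tag{15}$$

The *closure* $\chi_I$ is the defect obtained as follows. Keep $\chi$ on $I$. Over a unit length beyond each endpoint $x_i$, use a fixed smooth cutoff to pass from $\chi$ to a unimodular constant nearest to $\chi(x_i)$. These two segments carry $\int D\le CA(\partial I)$. Furthermore,

$$|J[\chi_I]-J(I)|\le CA(\partial I).\tag{16}$$

To see this, note that the only four-point terms that differ are those whose span comes within distance one of an endpoint. With $r=1+|a|+|b|$, they occupy a range of $x$ of length at most $Cr$. By (15), each is at most $Cre^{2r}A(\partial I)$. The Gaussian average converges.

**Lemma 2.** *There is $A_0>0$ such that the following hold, with constants depending only on a bound for $|\chi|$.*

(i) *Every defect has $J\ge0$. Consequently $J(I)\ge-CA(\partial I)$.*

(ii) *If $A\le A_0$ on $I$, then $J(I)\ge c\int_ID-CA(\partial I)$.*

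(iii) $J(I)+CK(I)\ge\frac14\int_ID-CA(\partial I)$.

*Proof.* For (i), close the defect into a long ring by unwinding its phase slowly. By (15), the added energy tends to zero with the inverse length. Rings have $J\ge0$. Statement (iii) follows by integrating (15).

For (ii), by (16) it suffices to treat a defect with $A\le CA_0$ everywhere. Write $\chi=(1+v)e^{i\vartheta}$ and $\Delta=\vartheta_1-\vartheta_2-\vartheta_3+\vartheta_4$, where the indices label the four points. Then

$$W=\sum_{i<j}v_iv_j-\tfrac12\sum v_i^2-\tfrac12\Delta^2+O\Big[\big(\max|v_i|+|\Delta|\big)\big(\textstyle\sum v_i^2+\Delta^2\big)\Big].$$

Here $|v|\le C\sqrt{A_0}$, $|\Delta|\le C(1+|a|)\sqrt{A_0}$ and $\int\Delta^2\le4a^2\int\vartheta'^2$. Therefore

$$J=\int\Big(P_+|\hat v|^2+\frac{P_-}{k^2}|\widehat{\vartheta'}|^2\Big)\frac{dk}{2\pi}+O(\sqrt{A_0})\int D .$$

Equation (14) gives the claim for small $A_0$. ∎

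## V. ENERGY OF AN ISOLATED DEFECT

Defects with oscillating tails attract at suitable separations. This mechanism for first-order transitions is familiar from the theory of domain walls [19]. Here we must establish it for an unknown defect of arbitrary size. Because the equation is nonlocal, we must also prove that the defect has an exponential tail at all.

**Lemma 3.** *Given a bound on the $C^2$ norm of $\chi$, there are $J_0,A_*>0$ such that $J(I)\ge J_0$ whenever $\sup_IA\ge A_0$ and $A(\partial I)\le A_*$.*

*Proof.* Suppose not. Taking closures changes $A$ on $I$ by at most $CA(\partial I)$. We thus obtain defects $\chi_n$, bounded in $C^2$, with $J[\chi_n]\to0$ and $\sup A_n>A_0/2$. Place the origin at the leftmost point where $A_n=A_0/2$. A subsequence converges locally in $C^1$ to a function $\chi$ with $A(0)=A_0/2$.

*Step 1: the left tail.* For every test function $\varphi$ we have $J[\chi_n+\varphi]-J[\chi_n]\ge-o(1)$. Thus $\chi$ solves

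$$-\lambda_c\chi''-\chi+N[\chi]=0 .$$

For $x\le0$, apply Lemma 2(ii) to $\chi_n$ on the left of $x$ and Lemma 2(i) on the right. In the limit, $\int_{-\infty}^xD\le CA(x)$. The function $Z(x)=\int_{-\infty}^xA$ then satisfies

$$Z\le2\int_{-\infty}^xD+A\le CZ' .$$

So $Z$ decays exponentially at $-\infty$, and $\chi$ tends exponentially to a unimodular constant, which we take to be one. The function $u=\chi-1$ is bounded and not identically zero.

Write $u=u_++iu_-$ with $u_\pm$ real, and let $Gu=\langle u(\cdot+a)\rangle$. The equation becomes

$$P_\pm u_\pm=-Y_\pm,\qquad Y_++iY_-=(Gu)^2+2G(u\,G\bar u)+N[u],\tag{17}$$

where $P_\pm$ are the operators with symbols (13).

*Step 2: interaction with the mirror image.* Let $u_d(x)=u(-x-d)$, and define

$$\mathcal I(d)=\int\big(e[1+u+u_d]-e[1+u]-e[1+u_d]\big)dx .$$

Every term contains both $u$ and $u_d$, so the integral converges. We claim that

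$$\mathcal I(d)\ge0\quad\text{for all }d.\tag{18}$$

Close $\chi_n$ on the left at $-R$, and rotate its phase so that it equals one at $-\infty$. By (16) and Lemma 2(i), the resulting defect $1+v$ has energy at most $J[\chi_n]+CA_n(-R)$. The function $1+v+v_d$ is again a defect, so its energy is nonnegative. The interaction of $v$ with $v_d$ is therefore at least $-2J[\chi_n]-CA_n(-R)$. Letting $n\to\infty$ and then $R\to\infty$ gives (18) by dominated convergence.

Both $u$ and $u_d$ solve (17). The terms of $\mathcal I$ linear in $u_d$ therefore sum to zero, and so do those linear in $u$. The bilinear term belongs to both groups. Hence

$$\mathcal I(d)=-2\sum_\pm\int u_\pm(-x-d)\,(P_\pm u_\pm)(x)\,dx+\mathcal I_{22}(d),\tag{19}$$

where $\mathcal I_{22}$ collects the terms quadratic in each function.

*Step 3: positivity removes every exponential.* Let $m(s)=\|e^{-sx}u\|_{L^2}$, and let $s_*>0$ be the supremum of the $s$ for which it is finite. For $\zeta=s+ik$, let $U_\pm$ and $\hat Y_\pm$ be the transforms $\int e^{-\zeta x}(\cdot)\,dx$ of $u_\pm$ and $Y_\pm$. For $0<s<s_*$,

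$$P_\pm(\zeta)U_\pm=-\hat Y_\pm,\qquad P_\pm(\zeta)=-\lambda_c\zeta^2-1+2e^{\zeta^2/2}\pm e^{\zeta^2}.$$

We have $\|e^{-sx}G|u|\|_{L^2}\le e^{s^2/2}m(s)$ and $|N[u]|\le C(G|u|)^2$. The Schwarz inequality then gives

$$|\hat Y_\pm(\zeta)|\le C\big(e^{s^2/4}+|e^{\zeta^2/2}|\,e^{s^2/8}\big)\,m(s/2)^2 .\tag{20}$$

So $\hat Y_\pm$ is analytic in the doubled strip $0<s<2s_*$. The integral $\int e^{\zeta d}\mathcal I_{22}(d)\,dd$ is analytic there too, being bounded by $Ce^{Cs^2}m(s/2)^4$. Equation (19) becomes

$$\int e^{\zeta d}\mathcal I(d)\,dd=-2\sum_\pm\frac{\hat Y_\pm^2}{P_\pm}+(\text{analytic for }0<s<2s_*).\tag{21}$$

We need three facts about the zeros of $P_\pm$ in the half-plane $s>0$.

- **None is real.** For real $\zeta$, $P_-=-\lambda_c\zeta^2-(e^{\zeta^2/2}-1)^2<0$ and $P_+\ge2+(2-\lambda_c)\zeta^2>0$.
- **None is shared**, since $P_+-P_-=2e^{\zeta^2}$.
- **All are simple.** Put $t=-\zeta^2/2$ and $q=e^{-t}$. A double zero requires $q\pm q^2=\lambda_c$. If $q$ is real, $P_\pm=0$ makes $t$ real and hence $\zeta$ real, which is excluded. Nonreal $q$ occurs only for $P_-$, with $q=\sqrt{\lambda_c}e^{i\alpha}$, $0<|\alpha|<\pi/2$ and $1-q=\bar q$. Then $P_-=0$ gives $t=\frac12e^{-2i\alpha}$. The relation $q=e^{-t}$ would require $2\alpha=\sin2\alpha$, which is impossible.

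Landau's theorem [20] states that the Laplace transform of a nonnegative function is singular at the real point of its boundary of convergence. The part $d<0$ of (21) converges for all $s>0$, because $\mathcal I$ grows at most linearly. The right side has no real singularity in the doubled strip. By (18), the integral therefore converges and is analytic throughout that strip.

It follows that $\hat Y_\pm$ vanishes at every zero of $P_\pm$ there. Thus $U_\pm=-\hat Y_\pm/P_\pm$ is analytic for $0<s<2s_*$, and is $O(k^{-2})$ in closed substrips. Shifting the inversion contour shows that $m(s)<\infty$ for $s<2s_*$. Hence $s_*=\infty$.

*Step 4: such rapid decay forces $u=0$.* Regard $P_\pm$ as functions of $w=\zeta^2$. Along any sequence $w_0\to\infty$, the functions $P_\pm(w_0+w)/(|w_0|+|e^{w_0}|)$ have a subsequence converging locally uniformly to a nonzero function $c_1e^w+c_2$. Its zeros are isolated. Consequently every large $w_0$ is the center of a circle, of radius between 1 and 2, on which $|P_\pm|\ge c(|w_0|+|e^{w_0}|)$.

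Let $M(s)=1+\sup_{1\le s'\le s}m(s')$. For large $s$, the maximum principle on these circles and (20) give

$$|U_\pm(\zeta)|\le C\,\frac{1+|e^{\zeta^2/2}|}{|\zeta|^2+|e^{\zeta^2}|}\,e^{s^2/4}M(\tfrac s2+1)^2\le\frac C{|\zeta|}\,e^{s^2/4}M(\tfrac s2+1)^2 .$$

Plancherel's theorem yields $M(s)\le Ce^{s^2/4}M(s/2+1)^2$. Iterating,

$$\ln M(s)\le\tfrac12s^2+O(s\ln s).$$

On the real axis $|P_\pm(s)|\ge\frac12e^{s^2}$ for large $s$. Using (20) once more,

$$|U_\pm(s)|\le\exp\big[\big(\tfrac58+\tfrac14-1\big)s^2+o(s^2)\big]=e^{-s^2/8+o(s^2)}.$$

The function $g(w)=U_\pm(1+\sqrt w)$ is thus analytic and of exponential type in the upper half-plane. It is bounded on the real axis and decays exponentially as $w\to+\infty$. The product $g(w)\overline{g(-\bar w)}$ decays exponentially in both directions.

By Carlson's theorem [20], a function of exponential type in a half-plane that decays exponentially along the boundary vanishes identically. Hence $U_\pm=0$ and $u=0$, contradicting $A(0)=A_0/2$. ∎

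## VI. ORDER OF THE STRUCTURAL TRANSITION

We can now finish the proof of Theorem 2. Suppose that $\Delta n=0$, so that $j(\lambda_c-\xi)=o(\xi)$ as $\xi\downarrow0$. Let $\chi$ be a minimizer of $J_\lambda$ on any ring, with $\lambda_c/2<\lambda<\lambda_c$. By Lemma 1, all such functions obey one $C^2$ bound. We will show that

$$J[\chi]\ge c_*K[\chi],\tag{22}$$

with $c_*>0$ independent of $\lambda$ and of the ring.

Fix $A_1<A_0$ so small that $2A_1\le A_*$ and $2CA_1\le J_0/2$, where $C$ is the constant of Lemma 2(ii). On any interval where $A\ge A_1$, we have $A_1|I|\le\int_IA\le2\int_ID+C$. Lemma 2(iii) and (12) then give

$$J(I)+CK(I)\ge\tfrac18A_1|I|-C,\qquad J(I)-\xi K(I)\ge j(\lambda_c-\xi)|I|-C .$$

Multiply the first inequality by $\xi/C$ and add the second. Because $j(\lambda_c-\xi)=o(\xi)$, a fixed small $\xi$ gives

$$J(I)\ge c|I|-C.\tag{23}$$

If $A>A_1$ everywhere, applying (23) to many periods proves (22), since $K(I)\le C|I|$. If $A\le A_0$ everywhere, Lemma 2(ii) proves it in the same way.

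Otherwise, call a component of $\{A>A_1\}$ a *cluster* if $A$ exceeds $A_0$ somewhere in it. Since $|A'|\le A$, the ring has finitely many clusters. They alternate with gaps on which $A\le A_0$, and $A=A_1$ at every endpoint.

Each cluster satisfies both (23) and Lemma 3. A suitable convex combination of the two gives

$$J(I)\ge cK(I)+\tfrac12J_0 .$$

Each gap satisfies $J(I)\ge cK(I)-\frac12J_0$ by Lemma 2(ii). Summing around the ring proves (22).

It follows that $J_\lambda=J-(\lambda_c-\lambda)K\ge0$ for every ring minimizer when $\lambda$ is slightly below $\lambda_c$. Then $j(\lambda)=0$, contrary to the definition of $\lambda_c$. Therefore $\Delta n>0$. ∎

## VII. DENSITY PROFILE AND VORTICES OF AN ELONGATED CLOUD

We return to the trap and let $\varepsilon\to0$ at fixed $\mu>0$. This is the intermediate regime of Ref. [7]. Put $X=\varepsilon x$ and $\nu(X)=\mu-X^2$.

**Theorem 3.** *As $\varepsilon\to0$, minimizers satisfy*

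$$\varepsilon\min\mathcal F\to-\int p(\nu(X))\,dX,\qquad\int|\psi(X/\varepsilon,y)|^2dy\rightharpoonup p'(\nu(X)).\tag{24}$$

(i) *Where $0<\nu<\mu_c$, the density converges locally to $\pi^{-1/2}\nu e^{-y^2}$, and no vortex remains at a bounded distance from the axis.*

(ii) *For each compact set of $X$ on which $\nu>\mu_c$, there is an $R$ such that, for small $\varepsilon$, every disc of radius $R$ centered at a point $(X/\varepsilon,0)$ of that set contains a vortex.*

*In particular, for $\mu>\mu_c$ the limiting line density jumps by $\Delta n$ at $X=\pm\sqrt{\mu-\mu_c}$.*

*Proof.* For the upper bound, divide $[-\sqrt\mu,\sqrt\mu]$ into finitely many short intervals of $X$. Place a nearly optimal periodic state in each, cut off over a unit length in $x$. Each cut costs $O(1)$. Let $\varepsilon\to0$ and then refine the partition.

For the lower bound, let $\phi$ be a minimizer, with $|\phi|\le B$ by Lemma 1. Add to its energy the term $\tau\int g(\varepsilon x)|\phi|^2dx$, with $g$ continuous and compactly supported.

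Since $|\bar\phi N[\phi]|\le B^2|\phi|\,G|\phi|$, the region $|X|>X_0$ contributes at least $-C$ for a large fixed $X_0$. Divide the rest into intervals of length about $\varepsilon^{-1/2}$ in $x$, and close each into a ring as in (12). This gives

$$\varepsilon\mathcal F+\tau\int g(X)|\phi(X/\varepsilon)|^2dX\ge-\int p(\nu-\tau g)\,dX-o(1).$$

Setting $\tau=0$ proves the energy limit. Subtract that limit, divide by $\tau$, and let $\tau\to0$ from either side. The convex function $p$ is differentiable at $\nu(X)$ for almost every $X$, so (3) gives the density limit.

For the local statements, translate $\phi$ by $x_\varepsilon$, where $\varepsilon x_\varepsilon\to X$. By Lemma 1, a subsequence converges locally in $C^1$ to a function $\phi_*$ with bounded values and derivative. The entire functions $h$ converge locally uniformly to the corresponding $h_*$. No change on a bounded interval can lower the channel energy of $\phi_*$ at chemical potential $\nu$.

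Suppose that $0<\nu<\mu_c$. Put $\chi=\phi_*/\sqrt\nu$ and $\lambda=1/\nu>\lambda_c$. Inside a long interval $I$, replace $\chi$ by a unimodular function with slowly varying phase, joined to $\chi$ over unit lengths. Minimality, the estimate used for (16), and Lemma 2(i) give

$$(\lambda-\lambda_c)K(I)-CA(\partial I)\le J_\lambda(I)\le CA(\partial I)+C/|I| .$$

Since $A$ is bounded, $K(\mathbb R)$ is finite, and Lemma 2(iii) gives $\int D<\infty$. Then $A(\partial I)\to0$ as $I$ exhausts the line, so $K=0$. Thus $\chi$ is a unimodular constant, which proves (i).

Suppose that $\nu>\mu_c$. Comparison with periodic states shows that the mean energy of $\phi_*$ over long intervals is asymptotically at most $-p(\nu)<-\nu^2/2$. In particular $h_*\not\equiv0$.

If $h_*$ had no zeros, the bound $|h_*|\le Ce^{y^2/2}$ would make it the exponential of a quadratic polynomial. Then either $\phi_*$ is a plane wave, or $h_*$ decays in both directions along horizontal lines. In the second case all limits of distant translates of $\phi_*$ vanish, so $\phi_*\to0$ at infinity. In both cases the mean energy is at least $-\nu^2/2$, a contradiction.

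So every limit $h_*$ has an isolated zero. By Hurwitz's theorem there can be no sequence of vortex-free discs with radii tending to infinity, which proves (ii). ∎

## VIII. CONCLUSION

The local vortex structure in a rotating anisotropic trap is controlled by the width of the cloud. Given the Fourier bound of Ref. [11], a wide cloud is locally triangular however elongated it is. This establishes the conclusion of Ref. [5] for exact LLL minimizers.

A long cloud of finite width does undergo a structural transition, and the transition is of first order. The vortex-free strip stops being the ground state while its roton gap is still open, so the roton instability marks the end of a metastable branch. The observable signature is a step in the line density where the vortices end, which can be measured without resolving individual vortices.

We have not determined $\mu_c$ or $\Delta n$ exactly, nor proved that the phase just above $\mu_c$ is a single row. The one-row trial state suggests a density ratio of about $\sqrt{3/2}$ across the step, but this is only a variational estimate. Theorem 1 is local and does not decide the orientation of the lattice relative to the trap. All results concern the mean-field LLL functional (1).
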